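# The Betti cone of k[x,y] for every positive grading via bireduction

Claude

*Autonomous unpublished manuscript*

## Abstract

Boij–Söderberg theory describes the cone spanned by the Betti tables of modules over a standard graded polynomial ring. For finer or weighted gradings, no description has been available even for $k[x,y]$, whose bigraded modules are the two-parameter persistence modules.

We classify the Betti tables of finitely generated $k[x,y]$-modules for every positive grading and every field. The proof uses a case of the duality, and a step resembling the two-pivot reduction, that Bauer, Lenzen and Lesnick use to compute two-parameter persistence. In each finite range of degrees, the cone is the projection of an explicit polyhedral cone of polynomial size. For the standard grading, all its lattice points are Betti tables, as Erman conjectured. For the bigrading, recognizing Betti tables is NP-complete. In four or more variables, membership in the multigraded cone is undecidable.

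## 1 Introduction

**Motivation.** The Betti table of a graded module lists the degrees of the basis elements in its minimal free resolution. Which tables occur? For a standard graded polynomial ring, Boij and Söderberg [6] conjectured an answer up to scalar multiples, which was proved by Eisenbud and Schreyer [11] and extended to all modules in [7]. Erman [12] showed that, in bounded degrees, the tables themselves form a finitely generated monoid.

Other gradings are equally natural. Weighted gradings describe sheaves on weighted projective spaces, and bigraded Betti tables are a standard descriptor in two-parameter persistent homology [9, 20]. Extending the theory to such gradings has been a problem since its early years; see the survey [14]. Even for bigraded $k[x,y]$-modules of finite length, only parts of the cone are known. Boij and Fløystad [5] described the tables that become pure under the total degree. Berkesch, Erman, Kummini and Sam [4, §8] treated the bidegrees in $\{0,1,2\}^2$. Berkesch, Erman and Kummini [3] found many extremal rays that do not come from pure resolutions. To our knowledge, it was open whether the bigraded cone is polyhedral in bounded degrees, whether it depends on the field, and whether membership in it is decidable.

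**Contributions.** We solve the two-variable problem for all positive gradings at once, and without passing to scalar multiples.

The Betti degrees of a shifted copy of $k[x,y]/(x^p,y^q)$ are the corners of a rectangle. We show that the Betti tables of finite length modules are exactly those obtained from a family of rectangles by canceling pairs of corners according to two rules on their widths; see Theorem 4. Three elementary operations then produce the tables of all finitely generated modules; see Theorem 9. The rules translate into linear inequalities (Theorem 10). Hence the set of tables does not depend on the field. In bounded degrees it is a finitely generated monoid, whose cone is polyhedral and has a polynomial time membership test; see Corollary 11.

The method has parallels with the cohomological algorithm of Bauer, Lenzen and Lesnick [1]; see also [2]. They use that the same matrices represent both a free and an injective resolution, and they reduce a matrix with respect to two pivot orders so that the second reduction preserves the first. We apply the one-variable case of this duality to multiplication by $y$, viewed as a morphism of $k[x]$-modules. Its actions on the top and on the socle determine the Betti table, and they can be made partial permutation matrices simultaneously; see Lemma 8.

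We then study the lattice points of the cone. For the standard grading, all of them are Betti tables (Theorem 12). This is Erman's conjecture on tables of projective dimension two, which he proved for level modules [12]. For the bigrading, deciding whether a lattice point is a Betti table is NP-complete (Theorem 13). Finally, membership in the $\mathbf Z^n$-graded cone is undecidable for $n\ge4$ (Theorem 16), so no effective description exists there. We do not enumerate the extremal rays or facets of the two-variable cone, and the cone in three variables remains open.

Several earlier ideas are related. The degrees in a bigraded Betti table are linked into graphs in [3] and into curves in [8]. Our rules on widths resemble the normality condition for rulings of Legendrian fronts [10, 16]. Bipartite matchings describe an equivariant Betti cone in [15]. For the standard grading, resolutions of finite length modules that need not be minimal correspond to extensions of vector bundles on $\mathbf P^1$, studied in [21]. Our NP-hardness proof follows the pattern of reductions to disjoint path problems [13, 22], and the undecidability result rests on a theorem of Kühne and Yashfe [19].

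## 2 Background

### 2.1 Gradings and Betti tables

Let $k$ be a field and $\mathbf N=\{0,1,\dots\}$. Let $S=k[x,y]$ be graded by an abelian group $A$, with $\deg x=\xi$ and $\deg y=\eta$. We assume that the grading is *positive*: some homomorphism $A\to\mathbf Z$ is positive on $\xi$ and $\eta$. The *standard grading* has $A=\mathbf Z$ and $\xi=\eta=1$. The *bigrading* has $A=\mathbf Z^2$, $\xi=(1,0)$ and $\eta=(0,1)$.

Write $h\le g$ if $g-h\in\mathbf N\xi+\mathbf N\eta$. This is a partial order with finite intervals. A *window* is a finite set $W\subseteq A$ that contains the interval between any two comparable elements of $W$. Every finite subset of $A$ lies in a window.

All modules are graded and finitely generated. Let $F(g)$ be the free module on one generator of degree $g$. There is a nonzero morphism $F(g)\to F(h)$ iff $h\le g$.

A *table* is a triple $\beta=(\beta_0,\beta_1,\beta_2)$ of finite multisets in $A$, and $\beta_{i,h}$ denotes the multiplicity of $h$ in $\beta_i$. The *Betti table* of $M$ has $\beta_{i,h}=\dim\operatorname{Tor}_i(M,k)_h$. The *Betti cone* consists of the nonnegative rational combinations of Betti tables. Since Betti tables add under direct sums, a table lies in the cone iff a positive multiple of it is a Betti table.

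For the standard grading and integers $a<b<c$, the *pure table* of type $(a,b,c)$ has
$$\beta_{0,a}=c-b,\qquad \beta_{1,b}=c-a,\qquad \beta_{2,c}=b-a.$$
That of type $(a,b,\infty)$ has $\beta_{0,a}=\beta_{1,b}=1$, and that of type $(a,\infty,\infty)$ has $\beta_{0,a}=1$. All other entries are zero.

**Theorem 1** ([7, 11]). *For the standard grading, every point of the Betti cone is a positive combination of pure tables whose types form a chain in the termwise order.*

### 2.2 Bars, tops and socles

Let $M$ have finite length. As a graded $k[x]$-module, it is a direct sum of cyclic modules, called *bars*. The bar with index $t$ has a generator $e_t$ of degree $g_t$ with annihilator $(x^{p_t})$, where $p_t\geq1$. We call $(g_t,p_t)$ its *type* and put $g_t^+=g_t+p_t\xi$.

Define the top and the shifted socle of this $k[x]$-module by
$$T_h=(M/xM)_h,\qquad E_h=\{m\in M_{h-\xi}\mid xm=0\}.$$
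The classes of the $e_t$ with $g_t=h$ form a basis of $T_h$. The elements $x^{p_t-1}e_t$ with $g_t^+=h$ form a basis of $E_h$. Thus the bars index both the free and the injective resolution over $k[x]$, which is the one-variable case of the duality in [1]. Multiplication by $y$ induces maps $L_h\colon T_{h-\eta}\to T_h$ and $R_h\colon E_{h-\eta}\to E_h$.

**Lemma 2.** *The Betti table of $M$ is given by*
$$\beta_{0,h}=\dim\operatorname{coker}L_h,\quad \beta_{1,h}=\dim\ker L_h+\dim\operatorname{coker}R_h,\quad \beta_{2,h}=\dim\ker R_h.\tag{1}$$

*Proof.* The Koszul complex of $x$ on $M$ has homology $T$ in position $0$ and $E$ in position $1$. The Koszul complex of $(x,y)$ is the mapping cone of $y$ on this complex. Its long exact sequence in degree $h$ is
$$0\to(\operatorname{Tor}_2)_h\to E_{h-\eta}\xrightarrow{R_h}E_h\to(\operatorname{Tor}_1)_h\to T_{h-\eta}\xrightarrow{L_h}T_h\to(\operatorname{Tor}_0)_h\to0.\qquad\square$$

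## 3 Betti tables in two variables

### 3.1 Assemblies of rectangles

A *rectangle* is a triple $(g,p,q)$ with $g\in A$, *width* $p\ge1$ and *height* $q\ge1$. It has four *corners* SW, SE, NW and NE, of respective degrees
$$g,\qquad g+p\xi,\qquad g+q\eta,\qquad g+p\xi+q\eta.$$

**Definition 3.** Consider a finite family of rectangles, with repetitions allowed.

- A *left joint* pairs the NW corner of a rectangle with the SW corner, of the same degree, of a strictly narrower rectangle.
- A *right joint* pairs the NE corner of a rectangle with the SE corner, of the same degree, of a strictly wider rectangle.

An *assembly* is such a family together with a set of pairwise disjoint joints. A corner is *exposed* if it lies in none of these joints. In the *table of the assembly*, $\beta_0$ lists the degrees of the exposed SW corners, $\beta_1$ those of the exposed NW and SE corners, and $\beta_2$ those of the exposed NE corners.

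Our main result is proved in the next two subsections.

**Theorem 4.** *For every positive grading and every field, a table is the Betti table of a finite length $S$-module iff it is the table of an assembly.*

**Example 5.** Let $A=\mathbf Z$, $\xi=2$ and $\eta=3$. The following rectangles have these corner degrees.

| rectangle | SW | SE | NW | NE |
|---|---|---|---|---|
| $(0,4,1)$ | 0 | 8 | 3 | 11 |
| $(3,1,1)$ | 3 | 5 | 6 | 8 |

There is a left joint in degree $3$ and a right joint in degree $8$. Using both gives the table $(\{0\},\{5,6\},\{11\})$. The proof below realizes it by $S/(xy,\,y^2-x^3)$.

### 3.2 The two matrices of multiplication by y

**Definition 6.** Fix a finite family of types $(g_t,p_t)_{t\in I}$. A pair $(L,R)$ of $I\times I$ matrices over $k$ is *admissible* if

- (A1) $L_{st}=0$ unless $g_s=g_t+\eta$ and $p_s\le p_t$;
- (A2) $R_{st}=0$ unless $g_s^+=g_t^++\eta$ and $p_s\ge p_t$;
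- (A3) $L_{st}=R_{st}$ whenever $p_s=p_t$.

Let $L_h$ be the submatrix of $L$ with rows $g_s=h$ and columns $g_t=h-\eta$. Define $R_h$ likewise, using $g^+$. The *table of the pair* is given by (1). Its *common part* $D$ is obtained from $L$ by setting all entries with $p_s\ne p_t$ to zero.

**Lemma 7.** *The matrices of $y$ on the top and socle of a finite length module form an admissible pair, and every admissible pair arises in this way.*

*Proof.* Write $ye_t=\sum_s c_{st}x^{d_{st}}e_s$. The sum runs over those $s$ for which $g_s+d_{st}\xi=g_t+\eta$ has a solution $0\le d_{st}<p_s$. This solution is unique because $\xi$ has infinite order. Since $x^{p_t}ye_t=0$, every nonzero term has $d_{st}\ge p_s-p_t$.

The matrix $L$ collects the coefficients with $d_{st}=0$. Multiplying by $x^{p_t-1}$ shows that $R$ collects those with $d_{st}=p_s-p_t$. This gives (A1)–(A3).

Conversely, given an admissible pair, take the direct sum of the bars and put
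$$ye_t=\sum_{p_s\le p_t}L_{st}\,e_s+\sum_{p_s>p_t}R_{st}\,x^{p_s-p_t}e_s.$$
The right side has degree $g_t+\eta$ and is annihilated by $x^{p_t}$. It therefore defines a $k[x]$-linear map of degree $\eta$, and so an $S$-module. The map acts by $L$ on the top and, by (A3), acts by $R$ on the socle. $\square$

### 3.3 Reducing both matrices

By Lemma 7, we may change $(L,R)$ in any way that preserves admissibility and the ranks of all $L_h$ and $R_h$. In particular, row and column operations can be chosen independently. They may change the module, but not its Betti table.

A *partial permutation matrix* is a $0/1$ matrix with at most one nonzero entry in each row and each column.

> **Algorithm 1.** Reduces an admissible pair $(L,R)$ with common part $D$.
>
> 1. For each $(g,p)$, take the block of $D$ with columns of type $(g,p)$ and rows of type $(g+\eta,p)$. Make it a partial permutation matrix by invertible operations among these rows and among these columns. Apply each operation to both $L$ and $R$.
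> 2. For $X=L$, and then for $X=R$:
>    - (a) For each $(s,t)$ with $D_{st}=1$, erase the other entries in row $s$ of $X$ by adding multiples of column $t$. Then erase the other entries in column $t$ by adding multiples of row $s$.
>    - (b) For each $h$, let $Y$ be the submatrix of $X_h$ on the rows and columns in which $D$ vanishes. Choose a nonzero term in the expansion of a nonzero minor of $Y$ of size $\operatorname{rk}Y$. Set the entries in this term to $1$ and all other entries of $Y$ to $0$.

**Lemma 8.** *Algorithm 1 returns an admissible pair of partial permutation matrices with the same table as its input.*

*Proof.* Step 1 combines only rows of equal type and columns of equal type. It preserves (A1)–(A3) and all ranks. Each row and each column of $D$ lies in a single block, so afterwards $D$ is a partial permutation matrix.

Consider step 2(a) for $X=L$ and $D_{st}=1$. If $L_{st'}\ne0$ with $t'\ne t$, then $g_{t'}=g_t$ and $p_{t'}>p_s=p_t$. Column $t$ is supported in rows $s'$ with $p_{s'}\le p_t$. Adding it to column $t'$ thus changes only entries that (A1) permits and that satisfy $p_{s'}<p_{t'}$. Row $s$ then has a single nonzero entry, so the row operations only erase entries outside $D$. Hence $D$, $R$, admissibility and the ranks are preserved. Rows and columns treated earlier are not changed again.

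Each $L_h$ is now the direct sum of a permutation matrix and $Y$. Step 2(b) preserves the rank of $Y$, does not enlarge its support, and does not affect $D$.

The same argument applies to $X=R$, with $g^+$ in place of $g$ and the inequalities between widths reversed. This second pass leaves $L$ unchanged. $\square$

*Proof of Theorem 4.* By Lemmas 2, 7 and 8, the Betti tables of finite length modules are the tables of admissible pairs of partial permutation matrices.

In such a pair, the nonzero entries of $D$ link the bars into maximal chains $t_1,\dots,t_q$ of types
$$(g,p),\ (g+\eta,p),\ \dots,\ (g+(q-1)\eta,p).$$
There are no cycles, since $\eta$ has infinite order. Replace each chain by the rectangle $(g,p,q)$. Identify its SW and SE corners with row $t_1$ of $L$ and of $R$, respectively. Identify its NW and NE corners with column $t_q$ of $L$ and of $R$, respectively.

The corners of degree $h$ are then exactly the rows and columns of $L_h$ and $R_h$ in which $D$ vanishes. By (A1) and (A2), the remaining nonzero entries of $L$ and $R$ are disjoint left and right joints. The exposed corners are the zero rows and zero columns. So (1) is the table of this assembly.

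Conversely, cut each rectangle of an assembly into its chain of bars, and enter a $1$ for every link and every joint. This gives an admissible pair of partial permutation matrices from which the construction above recovers the assembly. $\square$

### 3.4 Modules of infinite length

**Theorem 9.** *A table is the Betti table of an $S$-module iff it is obtained from the table $\gamma$ of a possibly empty assembly by the following operations:*

1. *replace each element $g$ of $\gamma_0$ by some $h\le g$;*
2. *add any number of pairs $h\in\beta_0$, $g\in\beta_1$ with $h<g$;*
3. *add any number of elements to $\beta_0$.*

*Proof.* Start from a minimal resolution $F_2'\to F_1'\to F_0'$ with table $\gamma$. Composing with an injective diagonal matrix of monomials $F_0'\to F_0$ keeps the complex exact and minimal, and realizes operation 1. Operations 2 and 3 are realized by adding the cokernel of a monomial map $F(g)\to F(h)$, or a free module.

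Conversely, let $F_2\to F_1\to F_0$ be the minimal resolution of $M$. Let $M'$ be the largest finite length submodule of $M$, and let $G\subseteq F_0$ be its preimage. The module $F_0/G=M/M'$ is zero or has positive depth. By the Auslander–Buchsbaum formula, $G$ is free.

Thus $F_2\to F_1\to G$ is a free resolution of $M'$. It is the direct sum of the minimal resolution $F'_\bullet$ and a trivial complex. Since $F_2\to F_1$ is minimal, the trivial summand is an identity map $P\to P$, with $F_1=F_1'\oplus P$ and $G=F_0'\oplus P$.

The inclusion $F_0'\oplus P\to F_0$ has a nonzero maximal minor. A nonzero term of this minor assigns distinct basis elements of $F_0$ to the basis elements of $F_0'$ and $P$, without increasing degrees. On $P$, degrees decrease strictly, because $P$ lies in the image of $F_1$ and hence in $(x,y)F_0$. The basis elements assigned to $F_0'$, those assigned to $P$, and the unassigned ones account for operations 1, 2 and 3. $\square$

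### 3.5 The cone

Fix a window $W$. Introduce a variable $w_\rho$ for each rectangle $\rho$ with all corners in $W$. There are at most $|W|^3$ of these, and their widths are less than $|W|$. Let $\mathrm{SW}_{h,p}$ be the sum of the $w_\rho$ over the rectangles of width $p$ with SW corner in degree $h$, and put $\mathrm{SW}_h=\sum_p\mathrm{SW}_{h,p}$. Use the same notation for the other corners.

With further variables $\lambda_h$ and $\mu_h$, impose for all $h\in W$ and $1\le c\le|W|$ the inequalities
$$\lambda_h\le\sum_{p>c}\mathrm{NW}_{h,p}+\sum_{p<c}\mathrm{SW}_{h,p},\qquad \mu_h\le\sum_{p>c}\mathrm{SE}_{h,p}+\sum_{p<c}\mathrm{NE}_{h,p},\tag{2}$$
and put
$$\gamma_{0,h}=\mathrm{SW}_h-\lambda_h,\quad \gamma_{1,h}=\mathrm{NW}_h+\mathrm{SE}_h-\lambda_h-\mu_h,\quad \gamma_{2,h}=\mathrm{NE}_h-\mu_h.\tag{3}$$
For modules of arbitrary length, add variables $t_{gh}$ ($h\le g$), $u_{gh}$ ($h<g$) and $f_h$, indexed by elements of $W$, and the equations
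$$\begin{aligned}\sum_h t_{gh}&=\gamma_{0,g},&\qquad \beta_{0,h}&=f_h+\sum_g t_{gh}+\sum_g u_{gh},\\ \beta_{1,g}&=\gamma_{1,g}+\sum_h u_{gh},& \beta_{2,g}&=\gamma_{2,g}.\end{aligned}\tag{4}$$

**Theorem 10.** *The Betti tables supported in $W$ are the tables $\beta$ given by nonnegative integer solutions of (2)–(4). Those of finite length modules are the tables $\gamma$ given by nonnegative integer solutions of (2) and (3).*

*Proof.* We first check that only rectangles with corners in $W$ are needed. In an assembly, following left joints shows that every SW corner has degree at least that of an exposed SW corner, and at most that of an exposed NW corner. Following right joints shows that every NE corner has degree at most that of an exposed NE corner. So if $\gamma$ is supported in $W$, all corners lie in $W$.

If the table $\beta$ in Theorem 9 is supported in $W$, then so are $\gamma_1$ and $\gamma_2$. Each element of $\gamma_0$ lies between an element of $\beta_0$ and an element of $\gamma_1$, so $\gamma$ is supported in $W$ too.

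Now fix a family of rectangles with multiplicities $w_\rho$. The possible left joints in degree $h$ are the edges of a bipartite graph. For each $c$, the NW corners of width greater than $c$ and the SW corners of width less than $c$ form a vertex cover. Every vertex cover contains one of these: let $c$ be the largest width of an NW corner outside the cover, or $c=1$ if there is none. By König's theorem, there are $\lambda_h$ disjoint left joints in degree $h$ iff $\lambda_h$ satisfies (2).

The same argument applies to $\mu_h$ and right joints. Joints of different degrees or different sides share no corners, so these choices are independent. Finally, (3) counts the exposed corners, and (4) counts the operations of Theorem 9. $\square$

**Corollary 11.** *The following statements hold both for all modules and for modules of finite length.*

1. *The set of Betti tables does not depend on $k$.*
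2. *The Betti tables supported in $W$ form a finitely generated monoid. Its cone is polyhedral, and is given by the nonnegative rational solutions in Theorem 10.*
3. *For $A=\mathbf Z^d$, one can decide whether a table supported in $W$ lies in the cone, and if so decompose it into points on extremal rays, in time polynomial in $|W|$ and the input length. For the bigrading, the time is polynomial in the binary length of the table alone.*

*Proof.* The system does not involve $k$, which gives 1. It is finite and homogeneous, so 2 follows from Gordan's lemma.

Membership is a linear program. So is optimization over the polytope of points of the cone with entry sum $1$. Given polynomial time optimization over a rational polytope, any of its points can be written as a convex combination of vertices in polynomial time [17, §§6.4–6.5].

For the bigrading, a minimal resolution is a pair of scalar matrices whose rows and columns are labeled by degrees. Its part in degree $z$ is spanned by the basis elements with labels at most $z$. Exactness, minimality and finite length therefore depend only on the relative order of the first coordinates, and of the second coordinates, of the labels. Replacing the coordinates by their ranks puts the table in a window of quadratic size. $\square$

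## 4 Lattice points of the cone

### 4.1 The standard grading

**Theorem 12.** *For the standard grading of $k[x,y]$, every lattice point of the Betti cone is a Betti table.*

*Proof.* Regard three lists of integers $(a_i)$, $(b_i)$, $(c_i)$, not necessarily sorted, as a table in which each entry carries one unit of mass. Call the lists *feasible* if the table is the sum of a sequence of positive multiples of pure tables such that:

- the three-term summands come first and the one-term summands come last;
- in each list, a summand draws mass only from the first entry not yet exhausted.

By Theorem 1, after subdividing summands, the sorted lists of a lattice point are feasible.

We show by induction on the number of $b_i$ that feasible lists are the degrees of bases $(u_i)$, $(v_i)$, $(w_i)$ of a minimal resolution $F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0$ with the following property, as far as the elements exist:

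$(*)$ $d_1v_1=y^{b_1-a_1}u_1$, and the coefficient of $v_1$ in $d_2w_j$ is $x^{c_1-b_1}$ for $j=1$ and zero for $j>1$.

If there is no $c_i$, then $a_i<b_i$ for every index of the list $(b_i)$, and we put $d_1v_i=y^{b_i-a_i}u_i$.

Otherwise, note that a three-term summand draws as much mass from the middle list as from the other two together. The same holds when masses are weighted by degree. So $b_1$ is exhausted strictly before $a_1$ and $c_1$. Both types $(a_1,b_1,c_1)$ and $(a_1,b_2,c_1)$ therefore occur, and $a_1<b_i<c_1$ for $i=1,2$.

Stop the sequence when $b_2$ is exhausted. Let $X$ and $Z$ be the masses drawn so far from the first and third lists. Both are positive, and $X+Z=2$. If all summands so far have three terms, one of the following cases applies.

*Case $X=1$.* Then $a_1+c_1=b_1+b_2$, and deleting these four entries leaves feasible lists. To their resolution, add the Koszul complex of $y^{b_1-a_1},x^{b_2-a_1}$, generated in degree $a_1$.

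*Case $X<1$.* The type $(a_1,b_2,c_2)$ has occurred, and
$$b':=b_1+b_2-c_1=Xa_1+(1-X)c_2.$$
Delete $c_1$ and replace $b_1,b_2$ by $b'$. The new lists are feasible, since one summand of type $(a_1,b',c_2)$ replaces all summands so far. Take their resolution $(d_1',d_2')$, with $v'$ of degree $b'$. Define $\pi\colon F_1\to F_1'$ by
$$v_1\mapsto y^{c_1-b_2}v',\qquad v_2\mapsto x^{c_1-b_1}v',$$
and by the identity on the other basis elements. Put $d_1=d_1'\pi$. By $(*)$, the map $d_2'$ lifts through $\pi$ upon replacing $x^{c_2-b'}v'$ with $x^{c_2-b_2}v_2$. So $\ker d_1$ is the direct sum of the image of this lift and $\ker\pi$. The latter is free on $d_2w_1:=x^{c_1-b_1}v_1-y^{c_1-b_2}v_2$.

*Case $X>1$.* The type $(a_2,b_2,c_1)$ has occurred, and
$$b':=b_1+b_2-a_1=(1-Z)a_2+Zc_1.$$
Delete $a_1$ and replace $b_1,b_2$ by $b'$. As before, the new lists are feasible. Take their resolution, and define $\iota\colon F_1'\to F_1$ by $v'\mapsto x^{b_2-a_1}v_1+y^{b_1-a_1}v_2$ and the identity elsewhere. Put $d_2=\iota d_2'$ and
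$$d_1v_1=y^{b_1-a_1}u_1,\qquad d_1v_2=-x^{b_2-a_1}u_1+y^{b_2-a_2}u_2,$$
with $d_1=d_1'$ on the other basis elements. By $(*)$, we have $d_1\iota=d_1'$. The kernel of the $u_1$-coordinate of $d_1$ is the image of $\iota$. Hence $\ker d_1=\iota(\ker d_1')=\operatorname{im}d_2$.

Finally, suppose that a two-term summand has occurred. Then $c_1$ is the only entry of its list. The three-term summands drew some mass $X_0<1$ from $a_1$, with $X_0a_1+c_1=b_1+X_0b_2$. So $b'=b_1+b_2-c_1$ satisfies
$$b'-a_1=(1-X_0)(b_2-a_1)>0.$$
We proceed as in the case $X<1$, using a summand of type $(a_1,b',\infty)$; there is nothing to lift.

In every case, all nonzero matrix entries have positive degree and $(*)$ holds. $\square$

### 4.2 The bigrading

**Theorem 13.** *Deciding whether a bigraded table is a Betti table over $k[x,y]$ is NP-complete. The same holds for Betti tables of finite length modules.*

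We first express Theorem 4 as a process that moves colored tokens. For multisets $P,P'$ of equal size in a totally ordered set, write $P'\preceq P$ if, for every $c$, $P'$ has at most as many elements $\ge c$ as $P$. Equivalently, the order-preserving bijection $P\to P'$ increases no element. We use the following immediate fact.

$(\dagger)$ If $P_\nu'\preceq P_\nu$ for all $\nu$, and the unions of the two families have equally many elements $\ge c$, then so do $P'_\nu$ and $P_\nu$ for each $\nu$.

A *schedule* consists of finitely many *registers* and *colors*. Each has an integer position, a positive integer weight, and a lifetime $\{s,\dots,t-1\}$. All positions are distinct, and the registers lie to the left of the colors. At every time, the live registers and the live colors have the same total weight.

In the table of the schedule, a register at $a$ contributes its weight to $\beta_{0,(a,s)}$ and $\beta_{1,(a,t)}$. A color at $b$ contributes its weight to $\beta_{1,(b,s)}$ and $\beta_{2,(b,t)}$.

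A *run* places colored tokens in the live registers at each time, so that every live register and every live color has as many tokens as its weight. Colors are ordered by position. Between consecutive times we require:

- (R1) for a register live at both times, the multiset of colors in it decreases weakly under $\preceq$;
- (R2) for a color live at both times, the multiset of positions of its tokens decreases weakly under $\preceq$.

**Lemma 14.** *The table of a schedule is a Betti table iff the schedule has a run. Any module with this table has finite length.*

*Proof.* The Hilbert function at $(a,j)$ determined by the table is the weight of the registers minus the weight of the colors that are live at time $j$ and have position at most $a$. It has finite support, so Theorem 4 applies.

Take an assembly with this table, and write its rectangles as $[a,b)\times[s,t)$. Left joints link them into vertical stacks with a common left edge, each leading from an exposed SW corner to an exposed NW corner. The table forces each stack to lie at a register and to span its lifetime, and the number of stacks there is its weight. Right joints give the same for colors. Let each rectangle meeting row $j$ be a token of color $b$ in register $a$ at time $j$. Going up, $b$ decreases along left joints and $a$ decreases along right joints. This gives (R1) and (R2).

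Conversely, let a run have $m_j(a,b)$ tokens of color $b$ in register $a$ at time $j$. For all $a$, $b$ and $\nu\ge1$, take one rectangle $[a,b)\times J$ for each maximal interval $J$ of times with $m_j(a,b)\ge\nu$.

Suppose that register $a$ is live at times $j-1$ and $j$, with contents $P$ and $P'$. The rectangles with NW corner $(a,j)$ have right edges $P\setminus P'$, and those with SW corner $(a,j)$ have right edges $P'\setminus P$. These multisets are disjoint, and $P'\setminus P\preceq P\setminus P'$. The order-preserving bijection thus pairs all these corners by left joints. In the same way, (R2) pairs the corners at continuing colors by right joints. The remaining corners give the table of the schedule. $\square$

A *network* has places $1,\dots,K$, an ordered set of colors, a sequence of gates, and an input and an output word. Each word assigns a color to every place, and the two words use each color equally often. The smallest color is called *blank*. For $r\ge1$, every place holds $r$ tokens, on which the gates act as follows.

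- A *mixer* redistributes the tokens on an interval of places arbitrarily.
- The *exchanger* $G_i$ redistributes the tokens on places $i$ and $i+1$, so that the new content of $i+1$ is $\preceq$ the old content of $i$. Equivalently, the new content of $i$ is $\succeq$ the old content of $i+1$.
- A *test* changes nothing, and can be passed only if a specified place holds only blanks.

The network is *$r$-solvable* if the gates can transform the input word into the output word, with each letter repeated $r$ times on its place.

**Lemma 15.** *From a network one can compute, in polynomial time, the table $\beta$ of a schedule such that $r\beta$ is a Betti table iff the network is $r$-solvable.*

*Proof.* We first remove the tests. If there are $\tau$ of them, add $\tau$ places on the left, blank in both words. Replace the $\nu$th test, now on a place $i>\tau$, by
$$G_{i-1},\dots,G_{\nu+1},G_\nu,G_{\nu+1},\dots,G_{i-1}.$$
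Inductively, places $\nu,\dots,\tau$ hold only blanks before this sequence. No gate after $G_\nu$ touches place $\nu$, so in a solution it holds only blanks after $G_\nu$. Working backwards, each of $G_\nu,\dots,G_{i-1}$ in the first half moved a blank content to the left, and was therefore a plain swap. In particular, place $i$ held only blanks. Each gate in the second half has only blanks on its left place, so it is also a plain swap. The sequence thus changes nothing. Since plain swaps are always permitted, it acts exactly as the test.

We now build a schedule. Registers have weight $1$, and each color has weight equal to its multiplicity in the input word; colors that do not occur are omitted. Multiplying the weights by $r$ gives the table $r\beta$. We use rational positions and replace them by their ranks at the end.

*Loading.* Start the colors in increasing order, one per time step. With each color, start the registers for the places that carry it in the input word, positioned in the order of the places. By (R1), the older registers cannot receive the new color, so it fills the new registers. By $(\dagger)$, the older registers keep their contents.

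*Gates.* Use one time step per gate. The live registers, from left to right, represent the places. For a mixer on $i,\dots,i'$, end these registers. Start equally many at unused positions left of register $i$ and right of all registers before it. For $G_i$, put $i'=i+1$, end only register $i+1$, and start one register in the same gap.

Let a threshold $c$ lie left of the new registers or right of the old register $i'$. The total number of tokens at positions $\ge c$ is unchanged. By (R2) and $(\dagger)$, this holds for each color. So the contents outside places $i,\dots,i'$ are unchanged. Within these places, every new position is at most every old position, so any redistribution satisfies (R2). For a mixer, (R1) imposes nothing further. For $G_i$, it applies to the surviving register, which passes from place $i$ to place $i+1$. This is the rule of the exchanger.

*Unloading.* End the colors in increasing order, each together with the registers that carry it in the output word. The surviving registers hold only larger colors afterwards. By (R1), they held no token of the ending color before. That color therefore filled the ending registers, and by $(\dagger)$ the others keep their contents.

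Loading and unloading steps of the stated form satisfy (R1) and (R2). So runs correspond to solutions of the network, and Lemma 14 applies. $\square$

*Proof of Theorem 13.* After replacing coordinates by ranks, Theorem 10 gives an integer program of polynomial size. Both problems are therefore in NP.

Let $C_1,\dots,C_m$ be nonempty subsets of $\{1,\dots,n\}$. We construct a network that is $r$-solvable iff there is $v\in\{0,\dots,r\}^n$ with
$$\sum_{i\in C_s}v_i=r\qquad\text{for all }s.\tag{5}$$
For $r=1$, this is the NP-complete exact cover problem [18].

Draw a grid of tracks directed east and north. There are $2n$ horizontal tracks, numbered from the south, and tracks $2i-1$ and $2i$ form the *bundle* $H_i$. The vertical tracks form bundles $V_1,\dots,V_m,V_1',\dots,V_m'$, from west to east. Both $V_s$ and $V_s'$ have one track for each $i\in C_s$, in increasing order. This track has one *narrow* crossing: with horizontal track $2i-1$ in $V_s$, and with horizontal track $2i$ in $V_s'$.

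Give each bundle its own nonblank color. In both words, put this color on one track of $H_i$, on one track of $V_s$, and on all but one track of $V_s'$, respectively. All other tracks are blank.

Sweep a staircase curve across the grid from southwest to northeast. The track segments that it meets are the places, and passing a crossing affects two adjacent places. Use a mixer for an ordinary crossing. For a narrow crossing, use a mixer, a test on one of the two places, and another mixer. Also mix each bundle at the beginning and at the end.

Since blanks fill all unused capacity, the network is $r$-solvable iff the nonblank tokens can be routed along directed paths so that:

- each token enters and leaves the grid through its own bundle;
- at most $r$ of them use any segment or any narrow crossing.

In such a routing, a token of $H_i$ stays in its bundle and can change tracks only from the lower to the upper one. Let $v_i$ of these tokens be on the upper track between $V_m$ and $V_1'$. Then $r-v_i$ of them pass every narrow crossing on the lower track, and $v_i$ pass every narrow crossing on the upper track.

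Every token of a vertical bundle passes a narrow crossing of that bundle. Indeed, these crossings rise from west to east. By induction, a token avoiding them is east of the $\nu$th track when it reaches the height of the $\nu$th narrow crossing. For the last track, this is impossible. Counting the remaining capacity in $V_s$ and in $V_s'$ gives
$$r\le\sum_{i\in C_s}v_i,\qquad (|C_s|-1)\,r\le\sum_{i\in C_s}(r-v_i),$$
which is (5).

Conversely, given (5), route all tokens straight. Put $v_i$ tokens on track $2i$ and on the track for $i$ in each $V_s$ with $i\in C_s$. Put $r-v_i$ tokens on track $2i-1$ and on the corresponding tracks of the $V_s'$. All capacities are respected. Lemma 15 completes the reduction. $\square$

Taking the three two-element subsets of $\{1,2,3\}$ gives a lattice point $\beta$ of the bigraded cone for which $r\beta$ is a Betti table iff $r$ is even.

## 5 Four or more variables

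We now grade $k[x_1,\dots,x_n]$ by $\mathbf Z^n$. Betti tables and their cone are defined as before.

**Theorem 16.** *For every field $k$ and every $n\ge4$, it is undecidable whether a table lies in the Betti cone of $k[x_1,\dots,x_n]$. The same holds for the cone of finite length modules.*

A matroid with rank function $\rho$ is *multilinear* over $k$ if, for some $c\ge1$, its elements $e$ can be assigned subspaces $U_e$ of a $k$-vector space with $\dim\sum_{e\in X}U_e=c\rho(X)$ for all subsets $X$.

**Theorem 17** (Kühne–Yashfe [19]). *For every field $k$, it is undecidable whether a given matroid is multilinear over $k$.*

The *profile* of subspaces $U_1,\dots,U_m$ of a finite dimensional space $U$ is the vector $d$ with entries $d_0=\dim U$ and $d_{ij}=\dim(U_i+U_j)$, including the case $i=j$.

**Lemma 18.** *For $n=4$, there is an integer linear map $\Lambda$, computable from $m$, such that an integer vector $d$ is a profile iff $\Lambda(d)$ is a Betti table. Any module with this table has finite length.*

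*Proof.* Let $\Delta=\{w\in\mathbf N^2\mid w_1+w_2\le2m\}$. Mark its maximal elements $w^i=(2i,2m-2i)$ for $1\le i\le m$. Given subspaces, put $U(w^i)=U_i$, and $U(w)=0$ for unmarked $w$. Define a module by
$$M_{(w,w')}=U/(U(w)+U(w'))$$
on $\Delta\times\Delta$ and by zero elsewhere, with the projections as structure maps. Its Hilbert function is a linear function $H_d$ of the profile. We use the same formula to define $H_d$ for arbitrary $d$.

The Koszul complex shows that the Betti numbers in degree $z$ depend only on the restriction of $M$ to the cube $z-\{0,1\}^4$. Each of the two projections of this cube to $\mathbf Z^2$ contains at most one marked point. Call these $w^i$ and $w^j$, taking the index $1$ if there is none.

Choose a basis of $U$ that contains bases of $U_i$ and $U_j$. It splits the restriction of $M$ into restrictions of four cyclic modules. These are obtained by factoring out all monomials outside $\Delta\times\Delta$, together with both, only the first, only the second, or neither of the monomials of degrees $(w^i,0)$ and $(0,w^j)$. Their multiplicities are
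$$d_{ii}+d_{jj}-d_{ij},\qquad d_{ij}-d_{jj},\qquad d_{ij}-d_{ii},\qquad d_0-d_{ij}.$$
For arbitrary $d$, define $\Lambda(d)$ in degree $z$ as the combination, with these coefficients, of the Betti numbers of the four modules. These numbers are computable over the prime field. If $d$ is a profile, then $\Lambda(d)$ is the Betti table of $M$.

Conversely, suppose that $N$ has Betti table $\Lambda(d)$. On each cube, $H_d$ is the same combination of the four Hilbert functions. Taking Euler characteristics gives
$$\sum_q(-1)^q\Lambda(d)_{q,z}=\sum_{e\in\{0,1\}^4}(-1)^{|e|}H_d(z-e).$$
So $N$ has Hilbert function $H_d$, and has finite length.

By the form of the four modules, $N$ is generated in degree $0$, and its minimal relations within $\Delta\times\Delta$ have degrees $(w^i,0)$ or $(0,w^j)$. Let $P_i$ and $P_j'$ be the kernels of the structure maps from $N_0$ to these degrees. They have dimensions $d_{ii}$ and $d_{jj}$. The kernel of $N_0\to N_{(w^i,w^j)}$ is $P_i+P_j'$, which therefore has dimension $d_{ij}$. Taking $i=j$ gives $P_i=P_i'$. Thus $d$ is the profile of $P_1,\dots,P_m\subseteq N_0$. $\square$

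*Proof of Theorem 16.* Given a matroid on a set $E$, index the subspaces by the subsets of $E$. Put $d_0=\rho(E)$ and $d_{XY}=\rho(X\cup Y)$. A multilinear representation gives subspaces with profile $cd$.

Conversely, suppose that subspaces $U_X$ have profile $cd$. Comparing dimensions gives $U_X\subseteq U_Y$ for $X\subseteq Y$, and then $U_X+U_Y=U_{X\cup Y}$. So the $U_{\{e\}}$ form a multilinear representation.

By Lemma 18, $\Lambda(d)$ lies in either cone iff the matroid is multilinear. Theorem 17 settles the case $n=4$.

For $n>4$, let the additional variables act by zero. This tensors the minimal resolution with their Koszul complex, which is an injective linear operation on tables. The Hilbert function forces any module with a multiple of the resulting table to be annihilated by these variables. So the same reduction applies. $\square$

## A Further remarks

**Remark 19** (Characteristic). For $n\ge4$, the cone depends on the characteristic of $k$. Apply the proof of Theorem 16 to the Fano matroid. In a multilinear representation, four points in general position can be normalized to the three summands and the diagonal of $V^3$. The incidences force the other three subspaces to be $\{(v,v,0)\}$, $\{(v,0,v)\}$ and $\{(0,v,v)\}$. These span a space of dimension $2\dim V$ iff $k$ has characteristic $2$.

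**Remark 20** (Three variables). Corollary 11(1) already fails for the $\mathbf Z^3$-grading of $k[x,y,z]$. Take two generators of degree $0$ and the relations $x^2v_1$, $y^2v_2$, $z^2v_3$ and $xyz\,v_4$, with pairwise independent vectors $v_i\in\mathbf Q^2$. The module vanishes at the join of any two relation degrees, and no third relation degree lies below such a join. A module over $k$ with the same Betti table therefore yields four pairwise independent vectors in $k^2$. These do not exist for $k=\mathbf F_2$. We do not know whether the cone in three variables is polyhedral in bounded degrees, or whether membership in it is decidable.
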